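\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}
\newtheorem{Obs}[Thm]{Observation}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\IA}{\mathbb{A}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}

\begin{document}

\title[Oscillatory integrals in positive characteristic]
{Uniform decay of oscillatory integrals in two variables in positive characteristic}
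\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Theorems of Varchenko and Karpushkin give the rate at which a real oscillatory
integral in two variables decays, uniformly under small perturbations of the
phase. Over a local field of characteristic $p$ their formula is false, since an
additive character cannot tell a $p$-th power from a term of lower degree.
We determine the uniform rate for analytic phases in two variables in every odd
characteristic, with no assumption of non-degeneracy and no bound on the degree.
It is the reciprocal of the height of the Newton polygon from which the $p$-th
powers have been deleted. We also show that this formula fails in
characteristic two.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An \emph{oscillatory integral} over a non-archimedean local field is a complete
exponential sum modulo a high power of a prime. Its size is governed by the
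singularities of the phase. We study phases in two variables over local fields
of positive characteristic.

Over the real numbers this case is classical. Varchenko \cite{Va} showed that the
decay exponent is the reciprocal of the \emph{height}, a number read off from the
Newton polygon in suitable coordinates. Karpushkin \cite{Ka} showed that the
estimate is uniform under small analytic perturbations of the phase. This
answered a question of Arnold \cite{Ar} in two variables; in three variables the
answer is negative \cite{Va}. Over $p$-adic fields one has Igusa's theory
\cite{Ig}, and bounds by the height are found in \cite{Wr,FW}.

In characteristic $p$, the results known to us concern large $p$ \cite{CMN},
non-degenerate or quasi-homogeneous phases \cite{ZG,Wr}, or phases with a
non-vanishing higher derivative \cite{Cl}. For sublevel sets, Glazer and Hendel
\cite{GH} give a bound by the multiplicity in every characteristic. Our aim is
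to find the exact exponent for an arbitrary phase, with $p$ fixed.

Let $F=\IF_q((t))$ have characteristic $p$, with ring of integers $\cO$ and
$|t|=q^{-1}$. Let $\psi$ be an additive character, trivial on $\cO$ but not on
$t^{-1}\cO$. The Haar measure gives $\cO^2$ volume $1$. For a closed polydisc
$U\subset F^2$, let $\cA(U)$ be the Tate algebra of power series converging on
$U$, with Gauss norm $\|\cdot\|_U$. We say that $f\in\cA(U)$ has \emph{uniform
decay $\beta$} on a compact open set $W\subset U$ if there are $\delta,C>0$ with
\begin{equation}\label{eq:decay}
 \Bigl|\int_W\psi\bigl(\lambda(f+g)\bigr)\Bigr|\le C|\lambda|^{-\beta}
 \qquad\text{for all }\lambda\in F^\times\text{ and }g\in\cA(U),\ \|g\|_U\le\delta .
\end{equation}

Given coordinates $(x,y)$ at a point $z$, delete from the expansion of $f$ all
monomials $x^{pi}y^{pj}$. The diagonal enters the Newton polygon of what is left
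at a point $(\rho,\rho)$. The \emph{clean height} $h_z(f)$ is the supremum of
$\rho$ over all coordinate systems defined over $F$.

\begin{Thm}\label{Thm:Main1}
Let $p$ be odd. Let $f\in\cA(U)$ with $\dd f\ne0$, let $z\in U$ be a critical
point of $f$, and put $h=h_z(f)$.
\begin{enumerate}
\item\label{It:decay} For every $0<\beta<1/h$, the phase $f$ has uniform decay
$\beta$ on some neighborhood of $z$. If $h$ is not an integer, this also holds
for $\beta=1/h$.
\item\label{It:sharp} For $\beta>1/h$, it has uniform decay $\beta$ on no
neighborhood of $z$.
\item\label{It:model} The number $h$ is rational. It is the least index of a
model of $f$ at $z$, in the sense of Definition~\ref{Def:model}.
\end{enumerate}
\end{Thm}

The exponent cannot be read off from a resolution of the curve $f=0$. For $p=3$
and $n\ge4$ prime to $3$, all the phases $y^2+x^3+x^n$ define an ordinary cusp,
while $1/h=1/2+1/n$.

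\begin{Cor}\label{Cor:sums}
Let $p$ be odd. Let $f\in\cO[x,y]$ with $\dd f\neq0$ have a critical point in
$\cO^2$, and let $h$ be the supremum of its clean heights at such points. For
$\beta<1/h$,
\[
 \Bigl|\sum_{z\in(\cO/t^n)^2}\psi\bigl(af(z)/t^n\bigr)\Bigr|\le C\,q^{n(2-\beta)}
 \qquad(n\ge1,\ a\in\cO^\times).
\]
If $f\in\IF_q[x,y]$ and $h>p/(p-1)$, no such bound holds with $\beta>1/h$.
\end{Cor}

The hypothesis on $p$ in Theorem~\ref{Thm:Main1} is needed.

\begin{Thm}\label{Thm:Main2}
Let $p=2$.
\begin{enumerate}
\item The phase $x^4y+y^7$ has clean height $14/5$ at the origin.
\item The phase $f=y(x^2+ty^2)^2$ has clean height $5/2$ at the origin, and
$\int_{\cO^2}\psi(\lambda f)=O(|\lambda|^{-2/5})$.
\end{enumerate}
Neither phase has uniform decay $\beta>1/3$ on a neighborhood of the origin.
\end{Thm}

We indicate how Theorem~\ref{Thm:Main1}\eqref{It:decay} is proven. A weighted
rescaling replaces $f$ by a weighted homogeneous polynomial $P$, its
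\emph{model}. A small perturbation of $f$ then becomes a deformation of $P$ by
terms of lower degree, and one argues by induction on the singularities of these
deformations. This is the scheme of Duistermaat \cite{Du} and Karpushkin
\cite{Ka}. On the algebraic side we choose a weighted center, degenerate to its
weighted normal cone, and show that an invariant drops away from the vertex. This
is the technique of \cite{ATW} and, for plane curves in positive characteristic,
of \cite{AQS}. We apply it to the form $\dd f$ in place of an ideal.

Three difficulties are special to characteristic $p$. First, each change of
coordinates creates new $p$-th powers, and the character turns them into terms
of lower degree. Second, deleting $p$-th powers can raise the order along a
curve, so it is not clear that the height is semicontinuous. In characteristic
two it is not. Third, the phase $xy^p$ has the same singularity all along the
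$x$-axis, so that nothing drops, and van der Corput's lemma in $y$ does not
apply. We treat monomials by a separate contraction argument.

\begin{Rk}
When $h$ is an integer we determine the exponent, but not the power of
$\log|\lambda|$ needed at $\beta=1/h$. We propose no formula for $p=2$.
\end{Rk}

\subsection*{Outline of the article}
Section~\ref{Sec:models} defines models and orders them.
Sections~\ref{Sec:orbits} and~\ref{Sec:special} bound the height along orbits and
under specialization. These bounds are used in Section~\ref{Sec:drops} to show
that the model drops in a non-trivial deformation. Integrals enter in
Section~\ref{Sec:rescale}, and Theorem~\ref{Thm:Main1}\eqref{It:decay} is proven
in Section~\ref{Sec:monomial}. Section~\ref{Sec:sharp} gives the lower bounds,
which complete Theorem~\ref{Thm:Main1} and yield Corollary~\ref{Cor:sums} and
Theorem~\ref{Thm:Main2}.

\section{Clean polygons and models}\label{Sec:models}

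Until Section~\ref{Sec:rescale}, $K$ is any field of characteristic $p>0$,
possibly imperfect. The kernel of $\dd$ on $K[[x,y]]$ is $K[[x^p,y^p]]$, so this
subring does not depend on the coordinates. We write $f^\flat$ for $f$ with its
monomials $x^{pi}y^{pj}$ deleted, and call $f$ \emph{clean} if $f=f^\flat\ne0$.
Over a perfect field, this deletion is the process which computes Hironaka's
characteristic polyhedron \cite{Hi} of the surface $z^p=f$.

A \emph{monomial valuation} $v$ is given by coordinates $(x,y)$ and positive
rational weights $v(x),v(y)$. We put $A(v)=v(x)+v(y)$ and
\begin{equation}\label{eq:vdf}
 v(\dd f):=v(f^\flat)=\max\{v(f-R)\mid \dd R=0\}=\min\{v(xf_x),v(yf_y)\}.
\end{equation}
The middle expression shows that $v(\dd f)$ depends only on $v$ and $\dd f$. The
clean height is $h(f)=\sup_v v(\dd f)/A(v)$.

\begin{Obs}\label{Obs:graph}
Fix coordinates $(x,y)$. Let $v$ be monomial in other coordinates $(x',y')$, with
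weights $(1,\kappa)$ and $\kappa\ge1$. The curve $y'=0$ is a graph $y=\phi(x)$,
or a graph $x=\phi(y)$ with $\ord\phi\ge2$. Accordingly $v$ is monomial, with
the same weights, in $(x,y-\phi(x))$ or in $(y,x-\phi(y))$. Terms of $\phi$ of
degree $\ge\kappa$ do not affect $v$.
\end{Obs}

Let $P$ be clean and homogeneous of degree $D$ for weights $0<w_1\le w_2$. Its
\emph{slope} is $\theta=w_2/w_1$ and its \emph{index} is $\rho=D/(w_1+w_2)$. A
\emph{graded change} is an automorphism of $K[x,y]$ preserving the grading. It
is linear if $\theta=1$, of the form $(ax,by+cx^\theta)$ if $\theta\ge2$ is an
integer, and diagonal otherwise. For $\theta>1$ it preserves the ideal $(x)$, and
hence the least exponent of $x$ in $P^\flat$.

\begin{Def}
The polynomial $P$ is \emph{semistable} over $K$ if, for every graded change
$\gamma$, the point $(\rho,\rho)$ lies on the segment spanned by the exponents of
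$(P\circ\gamma)^\flat$. It is \emph{stable} if moreover this point is never an
end of the segment.
\end{Def}

\begin{Obs}\label{Obs:ends}
Let $P$ be stable, and let $(i,j)$ be the end of its segment with $i<\rho<j$.
From $\rho-i=\theta(j-\rho)$ we get $i+j\le2\rho$. Also $j\ge2$, since otherwise
$P=ay+bx^\theta$, which is not stable. Hence $\rho\ge1$.
\end{Obs}

\begin{Def}\label{Def:model}
A \emph{model} of index $\rho$ is a polynomial of one of three types:
\begin{enumerate}
\item[(I)] a clean monomial $x^ay^\rho$ with $a<\rho$;
\item[(II)] a stable polynomial of index $\rho$;
\item[(III)] a clean monomial $x^\rho y^\rho$.
\end{enumerate}
A series $f$ \emph{has the model} $P$ if, for some coordinates and weights, the
initial form of $f^\flat$ is a non-zero constant multiple of $P$.
\end{Def}

For types II and III the valuation in question satisfies $v(\dd f)=\rho A(v)$.
The next proof is Varchenko's algorithm \cite{Va}, with cleaning after each step.

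\begin{Prop}\label{Prop:adapted}
If $\dd f\ne0$, then $f$ has a model of index at most $h(f)$.
\end{Prop}

\begin{proof}
Let the diagonal enter the Newton polygon of $f^\flat$ at $(\rho,\rho)$, so that
$\rho\le h(f)$. If this point is not interior to a compact edge, there is a vertex
$(a,b)$ with $\max(a,b)=\rho$, and we are done. Otherwise let $P$ be the
polynomial of that edge, with the variables named so that $\theta\ge1$. If $P$ is
stable we are done.

If not, $\theta$ is an integer. After a graded change, which may include
exchanging the variables when $\theta=1$, all exponents $(i,j)$ of $P^\flat$ have
$j\ge\rho$. The one with least $j$ is a vertex $(a,b)$ of the new polygon, with
$a\le b$. We start again in the new coordinates. The next edge, if there is one,
lies to the right of $(a,b)$. So $\theta$ increases strictly and $b$ does not
increase. If the process never stops, then $\theta\to\infty$, the number $b$ is
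eventually constant, and $h(f)\ge\rho\ge\theta b/(1+\theta)$ at each step. Hence
$h(f)\ge b$, and $x^ay^b$ is the required model.
\end{proof}

\begin{Def}
For two models we write $P'\prec P$ in each of the following cases: $P'$ has
smaller index; the indices agree and $P'$ has smaller type; both are of type II
with the same index, and $P'$ has \emph{larger} slope.
\end{Def}

\begin{Lem}\label{Lem:wellfounded}
The relation $\prec$ has no infinite descending chain.
\end{Lem}

\begin{proof}
Consider stable polynomials of bounded index, with ends $(i,j)$ and $(i',j')$,
where $i,j'<\rho$. By Observation~\ref{Obs:ends} there are finitely many triples
$(i,j,j')$. For each triple, $\rho$ is a strictly increasing function of the
integer $i'$. So the indices form a well-ordered set, and each index occurs with
finitely many slopes.
\end{proof}

\section{The order along an orbit}\label{Sec:orbits}

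Let $P$ be clean and homogeneous of degree $D$ for coprime integer weights
$(w_1,w_2)$. Write
\begin{equation}\label{eq:shape}
 P=x^ay^b\,P_0(x^{w_2},y^{w_1}),\qquad D=aw_1+bw_2+\ell w_1w_2,
\end{equation}
where $P_0$ is a binary form of degree $\ell$ divisible by neither variable. Put
$u=y^{w_1}/x^{w_2}$. Let $s$ be a Laurent monomial of degree $1$, with $s=x$ if
$w_1=1$. Then $s,u$ form a basis of the group of Laurent monomials, and
$P=s^D\Pi(u)$.

For $c\in K^\times$, expand $P$ in the terms $s^D(u-c)^n$ and delete those with
$p\mid D$ and $p\mid n$. Let $m(c)$ be the least remaining $n$. Thus
$m(c)=\ord_c\Pi$ if $p\nmid D$, and $m(c)=1+\ord_c\Pi'$ if $p\mid D$. It follows
that
\begin{equation}\label{eq:moh}
 m(c)\le\ell\quad\text{if }p\nmid D,\qquad m(c)\le\ell+1\quad\text{if }p\mid D.
\end{equation}
The extra $1$ is the increase of order familiar from resolution in positive
characteristic \cite{Mo,Ha}. If $a=0$, then $P$ contains the clean monomial
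$y^{D/w_2}$, and similarly if $b=0$. So
\begin{equation}\label{eq:axes}
 \text{if }p\mid D,\text{ then}\qquad a=0\ \Rightarrow\ p\mid w_2,
 \qquad b=0\ \Rightarrow\ p\mid w_1 .
\end{equation}

\begin{Lem}\label{Lem:orbit}
Let $p$ be odd and let $P$ be semistable of index $\rho$. Then $m(c)\le\rho$ for
all $c\in K^\times$.
\end{Lem}

\begin{proof}
If $w_1=1$, this is semistability for the change $y\mapsto y+cx^{w_2}$. So let
$w_1,w_2\ge2$. Then $w_1w_2>w_1+w_2$, hence $\rho\ge\ell$, and we may assume
$p\mid D$. We show $\rho\ge\ell+1$. This is clear if $a,b\ge1$. The rest of the
argument is symmetric in the variables, so let $a=0$. Then $\ell\ge1$ by
semistability, while $p\mid w_2$ and $b\ge1$ by \eqref{eq:axes}. Now
\[
 D-(\ell+1)(w_1+w_2)=(b-1)w_2+(\ell-1)(w_1w_2-w_1-w_2)+(w_1-1)(w_2-2)-2 .
\]
As $w_2\ge3$, this is negative only if $(w_1,w_2)=(2,3)$ and $b=\ell=1$. But then
$p=3$ and $P$ contains $y^3$, so $P$ is not clean.
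\end{proof}

\begin{Cor}\label{Cor:offvertex}
Let $p$ be odd and let $P$ be stable of index $\rho$. At every point of
$K^2\smallsetminus\{0\}$, it has a model of type I and index at most $\rho$.
\end{Cor}

\begin{proof}
Take $(\xi,\eta)=(s,u-c)$ at a point off the axes, and $(x,y)$ or $(y,x)$ at a
point of an axis, so that $\eta=0$ and $\xi\neq0$ at the point. Modulo $\ker\dd$
we have $P=\eta^m(\alpha\xi^n+O(\eta))$, with $\alpha\ne0$, $m\le\rho$ and
$(n,m)\notin p\IZ^2$. This gives the model $y^m$ if $p\nmid m$, the model $xy^m$
if $m$ is a positive multiple of $p$, and the model $y$ if $m=0$.
\end{proof}

\section{Specialization}\label{Sec:special}

In this section we bound the height of a series by the index of its reduction.
We do so through the log canonical threshold of $z^p-f$, using
Musta\c{t}\u{a}'s argument with jets \cite{Mu}. In positive characteristic it
rests on the following result of Zhu \cite[Theorem~A(1)]{Zh}.
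\begin{quote}
Let $X$ be a smooth variety over a perfect field, and let $Z$ be an irreducible
closed cylinder in its arc space which does not dominate $X$. Then
$\ord_Z=e\cdot\ord_E$ for a prime divisor $E$ over $X$ and an integer $e\geq1$,
and $\operatorname{codim}Z\ge e\cdot A(E)$, where $A(E)$ is the log discrepancy.
\end{quote}

\begin{Prop}\label{Prop:special}
Let $p$ be odd. Let $S$ be a discrete valuation ring with fraction field $K$ and
residue field $\Bbbk$. Let $g\in S[[x,y]]$ have reduction $P$, which is a monomial
model or is semistable over $\bar\Bbbk$, of index $\rho\ge3/2$. Then
\[
 v(\dd g)\le\rho A(v)
\]
for every monomial valuation $v$ of $K[[x,y]]$. The inequality is strict if $P$
is of type I.
\end{Prop}

\begin{proof}
Put $\mu=1/p+1/\rho\le1$ and $\Phi=z^p-P$.

\textbf{Log discrepancies.} Let $E$ be a divisor over $\IA^3_{\bar\Bbbk}$
centered at the origin, and let $\nu=\ord_E$. We show that
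\begin{equation}\label{eq:lc}
 A(E)\ge\mu\,\nu(\Phi),\quad\text{strictly if $P$ is of type I.}
\end{equation}
We first find rational functions of $x,y$ satisfying
\begin{gather*}
 \dd x\wedge\dd y=J\dlog\xi\wedge\dlog\eta,\qquad P=H^p+M,\qquad
 \dlog M=\alpha\dlog\xi+\alpha'\dlog\eta,\\
 \min\{\nu(\alpha),\nu(\alpha')\}=0,\qquad \nu(M)\le\rho\,\nu(J).
\end{gather*}
If $P$ is a monomial, take $(\xi,\eta)=(x,y)$, $J=xy$ and $M=P$. The last
inequality is then strict for type I. Otherwise we use the notation of
Section~\ref{Sec:orbits}. If $\nu(u-c)\le0$ for all $c\in\bar\Bbbk^\times$, then
the value of a homogeneous polynomial is the least value of its monomials, and
the same choice works. If $\nu(u-c)>0$, take $(\xi,\eta)=(s,u-c)$. Then
$\nu(J)=(w_1+w_2)\nu(s)+\nu(\eta)$. Subtracting a $p$-th power from $P$ leaves
$M=s^D\eta^{m(c)}M_0(\eta)$, with $M_0(0)\ne0,\infty$ and
$(D,m(c))\notin p\IZ^2$. The last inequality follows from Lemma~\ref{Lem:orbit}.

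Put $\zeta=z-H$, so that $\Phi=\zeta^p-M$. Say $\nu(\alpha)=0$. Then
\[
 \dd x\wedge\dd y\wedge\dd z=J\zeta\,\dlog\xi\wedge\dlog\eta\wedge\dlog\zeta
 =-\frac{J\zeta\Phi}{\alpha M}\,\dlog\Phi\wedge\dlog\eta\wedge\dlog\zeta .
\]
A wedge of logarithmic differentials has at most a simple pole along $E$. Hence
\begin{align*}
 A(E)&\ge\nu(J)+\nu(\zeta)+\max\{0,\nu(\Phi)-\nu(M)\}\\
 &\ge\frac{\nu(M)}{\rho}+\frac{\min\{\nu(\Phi),\nu(M)\}}p
   +\max\{0,\nu(\Phi)-\nu(M)\}\ \ge\ \mu\,\nu(\Phi),
\end{align*}
which proves \eqref{eq:lc}.

\textbf{Jets.} We may assume $g(0)=0$. Scale $v$ so that its weights are integers
and $n=v(\dd g)$ is divisible by $p$. Let $Y\subset\IA_S^{3(n-1)}$ be the scheme
of solutions of $z^p=g(x,y)$ modulo $T^n$, in power series in $T$ without constant
term. By Zhu's theorem and \eqref{eq:lc}, its special fiber has dimension at most
$3n-\mu n$, and smaller dimension for type I. The equations of $Y$ are homogeneous
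when the coefficients of $T^i$ have weight $i$. So the generic fiber obeys the
same bound.

Let $(x',y')$ be the coordinates of $v$. Over $\bar K$ write $g=g^\flat+H^p$ in
these coordinates. The generic fiber contains all jets along which $x'$, $y'$ and
$z-H$ have orders at least $v(x')$, $v(y')$ and $n/p$. Its dimension is therefore
at least $3n-A(v)-n/p$. Comparing the two bounds gives $A(v)\ge n/\rho$, strictly
for type I.
\end{proof}

\section{The model drops}\label{Sec:drops}

Let $P$ be clean and homogeneous of slope $\theta$. A \emph{deformation} of $P$
is a polynomial $g=P+L$, where $L$ has lower weighted degree. Let $G$ be the
group of maps
\[
 (x,y)\longmapsto\Bigl(x+a,\ y+\sum_{0\le i<\theta}b_ix^i\Bigr).
\]
It is normalized by graded changes. We call $g$ \emph{trivial} if
$\dd(g\circ\Theta)=\dd P$ for some $\Theta\in G(K)$.

\begin{Thm}\label{Thm:drops}
Let $p$ be odd, let $P$ be stable over $K$, and let $g$ be a non-trivial
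deformation. At every point of $K^2$, the polynomial $g$ has a model $P'\prec P$.
\end{Thm}

\begin{proof}
Let $\rho$ be the index of $P$. Let $v$ be a monomial valuation at the point, with
weights $(1,\kappa)$ and $\kappa\ge1$, such that $v(\dd g)\ge\rho(1+\kappa)$. We
claim that
\begin{equation}\label{eq:claim}
 v(\dd g)=\rho(1+\kappa),\qquad\rho\notin\IZ,\qquad\kappa>\theta .
\end{equation}
Given the claim, the height of $g$ is at most $\rho$, and
Proposition~\ref{Prop:adapted} gives a model $P'$ of index at most $\rho$. If
$P'$ has index $\rho$ and is not of type I, the claim shows that it is of type II
with larger slope. So $P'\prec P$.

We translate the point to the origin. The equality in \eqref{eq:claim} holds as
soon as $\rho\ge3/2$ and $P$ is semistable over $\bar K$. Indeed, we then apply
Proposition~\ref{Prop:special} over $K[s]_{(s)}$ to the degeneration
$s^{\deg P}g(s^{-w_1}x,s^{-w_2}y)$, formed with integer weights.

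\medskip
\textbf{Normal form.} We use Observation~\ref{Obs:graph}. In its first case put
$\vartheta=\theta$, and remove the terms of $\phi$ of degree $\le\theta$ by an
element of $G(K)$ and a graded change. In its second case exchange $x$ and $y$,
and put $\vartheta=1/\theta$. Then clean $g$ and $P$. Now
\[
 \deg x=1,\qquad\deg y=\vartheta,\qquad D:=\deg g=\rho(1+\vartheta),
\]
and $k=\ord\phi$ satisfies $k\ge2$ and $k>\vartheta$.

Let $v_\tau$ be monomial in $(x,y-\phi)$ with weights $(1,\tau)$, and put
$V(\tau)=v_\tau(\dd g)$. This is a minimum of functions $i+j\tau$ with
$i,j\in\IZ_{\ge0}$. For $\tau\le k$ the valuation $v_\tau$ is monomial in $(x,y)$,
and $V(\tau)<\rho(1+\tau)$. This follows from stability if $\tau\ne\vartheta$, and
from $g\ne P$ if $\tau=\vartheta$. Thus $k<\kappa$, and we write
$\phi=cx^k+\cdots$ with $c\ne0$. Let $\kappa_0>k$ be the least $\tau$ with
$V(\tau)=\rho(1+\tau)$. By concavity,
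\begin{equation}\label{eq:slopes}
 \text{all slopes of $V$ on $(0,\kappa_0)$ are integers larger than $\rho$.}
\end{equation}
We will use the bound $V(\tau)\le\tau+v_\tau(g_y)$ from \eqref{eq:vdf}. We also use
the weighted B\'ezout inequality for coprime polynomials:
\begin{equation}\label{eq:bezout}
 \frac{v_\tau(H_1)\,v_\tau(H_2)}\tau\le\dim_K K[[x,y]]/(H_1,H_2)
 \le\frac{\deg H_1\deg H_2}\vartheta .
\end{equation}

\medskip
\textbf{The case $\boldsymbol{k\ge1+\vartheta}$.} Let $Q$ be the initial form of
$g$ for the weights $(1,k)$, with $a,b,\ell$ as in \eqref{eq:shape}. The slope of
$V$ just after $k$ is the order $m=m(c)$ of $Q$. So $m>\rho\ge1$. Since $g$
contains $x^{a+k\ell}y^b$,
\[
 a+k\ell+\vartheta b\le D<m(1+\vartheta).
\]
This forces $\ell<m$. By \eqref{eq:moh} and \eqref{eq:axes} we have $m=\ell+1$,
the degree of $Q$ is divisible by $p$, and $b\ge1$. The same inequality now forces
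$a=0$, so $p\mid k$ and $k\ge3$. We are left with
\begin{equation}\label{eq:narrow}
 k(m-1)+\vartheta b\le D<m(1+\vartheta).
\end{equation}
As $m\ge2$, this gives $k<2+\vartheta$. Hence $\vartheta>1$, so
$\vartheta=\theta<\kappa$. It also gives $m-\frac12<\rho<m$, so $\rho\notin\IZ$
and $\rho>3/2$. It remains to see that $P$ is semistable over $\bar K$.

Suppose not. Then $\theta$ is an integer, and \eqref{eq:narrow} gives
$k=1+\theta$, $D=mk-1$ and $b=1$. So $V(k)=mk$, and by \eqref{eq:slopes} we have
$V(\tau)=m\tau$ on $[k,\kappa_0]$. Solving for $\kappa_0$ gives
$\kappa_0=D\ge k+2$. Therefore
\[
 \deg g_y=(m-1)k,\qquad v_{k+2}(g_y)\ge(m-1)(k+2).
\]
Choose $c'\in K$ so that $r=y-c'xy-cx^k$ satisfies $r(x,\phi)=O(x^{k+2})$. Then
$r$ is irreducible, $\deg r=k$ and $v_{k+2}(r)=k+2$. Write $g_y=r^nH$ with
$r\nmid H$, so that $n\le m-1$. By \eqref{eq:bezout},
\[
 (m-1-n)(k+2)\le(m-1-n)\,k^2/(k-1).
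\]
Since $k\ge3$, we get $n=m-1$. Thus $P_y$ is a non-zero constant multiple of
$x^{m-1}(c'y+cx^\theta)^{m-1}$.

As $P$ is not semistable over $\bar K$, there is an $\alpha\in\bar K$ such that,
modulo $\ker\dd$, the polynomial $P$ is divisible by $(y-\alpha x^\theta)^j$ with
$j>\rho$. Then $y-\alpha x^\theta$ divides $P_y$, so $\alpha\in K$. This
contradicts stability over $K$.

\medskip
\textbf{The case $\boldsymbol{k<1+\vartheta}$.} Here $\vartheta=\theta$ lies
strictly between $k-1$ and $k$. So $\kappa>\theta$, and $P$ is stable over
$\bar K$.

Suppose $\rho<3/2$. By Observation~\ref{Obs:ends} we have
$P=\alpha y^2+\alpha'x^{2\theta}$. So $g=\alpha y^2+B_1(x)y+B_0(x)$ with
$\deg B_1<\theta$. If $B_1\ne0$, then $v_\kappa(g_y)<\theta$. If $B_1=0$, the
monomial $x^{2\theta}$ survives in the coordinates $(x,y-\phi)$. Either way
\[
 V(\kappa)<\kappa+\theta=D+(\kappa-\theta)\le\rho(1+\kappa),
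\]
a contradiction. So $\rho\ge3/2$, and only $\rho\notin\IZ$ remains to be shown.

Suppose $\rho\in\IZ$, and put $X(\tau)=V(\tau)-\rho\tau$. Then
$X(\kappa_0)=\rho$. By \eqref{eq:slopes}, and since $V(\tau)/\tau$ does not
increase,
\begin{equation}\label{eq:lower}
 X(\tau)\ge\tau\quad\text{and}\quad X(\tau)\ge\rho\tau/\kappa_0
 \qquad(0<\tau\le\kappa_0).
\end{equation}
In particular $\rho\ge\kappa_0>k\ge2$, so that $e:=1+\rho/k<\rho$. We bound $X$
from above at three points.

\smallskip
\emph{The point $k+1$.} Let $k'\le\infty$ be the next exponent of $\phi$ after
$k$. For $k\le\tau\le k'$, the valuation $v_\tau$ is monomial in $(x,y-cx^k)$. Let
$x^iy^j$ occur in $P$. Since $k>\theta$, it has the largest exponent of $x$ in its
$(1,k)$-homogeneous component of $g$. Applying \eqref{eq:moh} to that component
gives
\[
 V(\tau)\le i+kj+(\tau-k)(1+i/k).
\]
The right side is affine in $(i,j)$, so the bound also holds with
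$(i,j)=(\rho,\rho)$. That is,
\[
 X(\tau)\le\rho-(\tau-k)(\rho-e)\qquad(k\le\tau\le k').
\]
Hence $\kappa_0>k'$ and $X(k+1)\le e$. If $k'\ge k+2$, we would get
$X(k+2)\le2e-\rho\le2$, against \eqref{eq:lower}. So $k'=k+1$.

\smallskip
\emph{The points $k+2$ and $k+4$.} Let $n\in\{1,2\}$ and $\tau=k+2n$. We show that
every non-zero polynomial $H$ satisfies
\begin{equation}\label{eq:sigma}
 v_\tau(H)\le\sigma\deg H,\qquad
 \sigma:=\max\Bigl\{\frac{n+\theta}\theta,\ \frac\tau{1+\theta}\Bigr\}.
\end{equation}
We may assume that $H$ is irreducible, vanishes at the origin, and is not a
multiple of $x$. The monomials $x^i$ with $i<k+n$ and $x^iy$ with $i\le n$ are
$\tau+1$ in number. So a non-zero combination $r$ of them has
$r(x,\phi)=O(x^\tau)$. It satisfies $v_\tau(r)\ge\tau$ and $\deg r\le n+\theta$.
If $H\nmid r$, then \eqref{eq:bezout} gives \eqref{eq:sigma}.

If $H\mid r$, then $H=B_1(x)y+B_0(x)$ with $B_1(0)\ne0$, so $v_\tau(H)\le\tau$.
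This suffices when $\deg H\ge1+\theta$. Otherwise $B_1$ is constant and
$\deg B_0\le k$. As $k'=k+1$, the ratio $v_\tau(H)/\deg H$ is then at most
$k/\theta$ or $(k+1)/k$. Both are less than $(1+\theta)/\theta$, which proves
\eqref{eq:sigma}.

Apply \eqref{eq:sigma} to $g_y$, or to $g_x$ if $g_y=0$. With
$\epsilon=k-\theta\in(0,1)$ we obtain $V(\tau)\le\sigma D+n+\epsilon$, that is,
\[
 X(k+2n)\le\rho\max\{0,\ 1-n+n/\theta-\epsilon\}+n+\epsilon .
\]
For $n=1$ this is at most $e$, because $\epsilon<\rho/k$ and
$\rho/\theta-\rho/k=\rho\epsilon/(k\theta)\le(\rho-1)\epsilon$. For $n=2$ it is
less than $3$, because $\theta+2/\theta\le k+1$.

\smallskip
\emph{Conclusion.} If $\tau\le\kappa_0$ and $X(\tau)\le e$, then \eqref{eq:lower}
gives $e\ge\tau$ and
\[
 \kappa_0\ge\rho\tau/e=k\tau(1-1/e)\ge k(\tau-1).
\]
Taking $\tau=k+1$ gives $\kappa_0\ge k^2\ge k+2$. Taking $\tau=k+2$ then gives
$\kappa_0\ge k(k+1)\ge k+4$. Now \eqref{eq:lower} yields $X(k+4)\ge k+4$, which
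contradicts $X(k+4)<3$. This proves \eqref{eq:claim}.
\end{proof}

\section{Rescaling the integral}\label{Sec:rescale}

We return to the local field $F$. In this section $p$ is arbitrary, and
$\|\cdot\|$ is the Gauss norm on $\cO^2$. The bound \eqref{eq:decay} is trivial
for bounded $\lambda$, so only large $\lambda$ matter.

The map $z\mapsto\psi(az^p)$ is a character of $F$, so it equals
$z\mapsto\psi(\cC(a)z)$ for a unique $\cC(a)\in F$. The map $\cC$ is a form of the
Cartier operator. It is additive and non-zero, and $\cC(ab^p)=b\,\cC(a)$. Writing
$a=\sum_{i<p}t^ia_i^p$ shows that $|\cC(a)|=O(|a|^{1/p})$.

\begin{Obs}[$p$-th powers are small perturbations]\label{Obs:cartier}
For $R=\sum a_{ij}x^{pi}y^{pj}\in\cA(\cO^2)$, put
$R_\lambda=\lambda^{-1}\sum\cC(\lambda a_{ij})x^iy^j$. Then
\[
 \psi(\lambda R)=\psi(\lambda R_\lambda)\text{ on }\cO^2,\qquad
 \|R_\lambda\|\to0\text{ as }|\lambda|\to\infty .
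\]
If $R$ is a polynomial, the identity holds on $F^2$, and the weighted degree of
$R_\lambda$ is at most that of $R$.
\end{Obs}

\begin{Obs}\label{Obs:subset}
Uniform decay on $W$ implies uniform decay on each compact open $W'\subset W$.
Indeed, on $W$ the indicator of $W'$ is a finite combination of characters
$\psi(\xi_1x+\xi_2y)$, and $\lambda^{-1}(\xi_1x+\xi_2y)$ is a small perturbation
for large $\lambda$.
\end{Obs}

For integer weights put $|w|=w_1+w_2$ and $\sigma_j(x,y)=(t^{jw_1}x,t^{jw_2}y)$.

\begin{Obs}[Passing to the model]\label{Obs:zoom}
Let $f\in\cA(U)$ have the model $P$ at $z$, with initial form $\gamma P$ of degree
$D$ for integer weights. By truncation we may assume the coordinates analytic. Let
$\chi_j$ be $\sigma_j$ followed by this chart. For large $j$ it embeds $\cO^2$ in
$U$, its Jacobian has absolute value $\mathrm{const}\cdot q^{-j|w|}$, and
\[
 f\circ\chi_j=\gamma t^{jD}(P+E_j+R_j),\qquad\dd R_j=0,\qquad\|E_j\|\to0 .
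\]
Given $\epsilon>0$, fix any sufficiently large $j$. For $\|g\|_U$ small and
$|\lambda|$ large, Observation~\ref{Obs:cartier} then gives
\[
 \psi\bigl(\lambda(f+g)\circ\chi_j\bigr)=\psi\bigl(\lambda\gamma t^{jD}(P+E)\bigr)
 \quad\text{on }\cO^2,\quad\text{for some $E$ with }\|E\|\le\epsilon .
\]
\end{Obs}

We call $P\in\cA(\cO^2)$ \emph{$\beta$-good} if it has uniform decay $\beta$ on a
neighborhood of the origin. The model $y$ is $\beta$-good for all $\beta>0$: if
$\|g\|<1$, then $(x,y+g)$ is a measure-preserving bijection of $\cO^2$.
Observations~\ref{Obs:subset} and~\ref{Obs:zoom}, with compactness, give the
following.

\begin{Lem}\label{Lem:local}
If $f\in\cA(U)$ has a $\beta$-good model at each point of a compact open set
$W\subset U$, then $f$ has uniform decay $\beta$ on $W$.\qed
\end{Lem}

\begin{Prop}\label{Prop:scaling}
Let $P$ be clean and homogeneous of index $\rho$. Let $0<\beta\le1/\rho$ and
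$\beta\le\beta'$, where one of the two upper bounds is strict. Assume that
\begin{enumerate}
\item $P$ has a $\beta'$-good model at each point of $F^2\smallsetminus\{0\}$;
\item each non-trivial deformation of $P$ has a $\beta$-good model at each point
of $F^2$.
\end{enumerate}
Then $P$ is $\beta$-good.
\end{Prop}

\begin{proof}
Otherwise there are $f_n\in\cA(\cO^2)$ and $\lambda_n$ with
\[
 \delta_n:=\|f_n-P\|\to0,\qquad
 |\lambda_n|^\beta\Bigl|\int_{\cO^2}\psi(\lambda_nf_n)\Bigr|\to\infty .
\]
Use integer weights, let $D=\deg P$, and put $f^{[j]}=t^{-jD}f\circ\sigma_j$.

\textbf{The deepest center.} Call $j\ge0$ \emph{admissible} for $n$ if
$|\lambda_nt^{jD}|\ge1$ and, for some $\Theta\in G(\cO)$,
\[
 \psi(\lambda_nf_n\circ\Theta)=\psi\bigl(\lambda_n(P+L+E)\bigr)\quad\text{on }\cO^2,
\]
where $\deg L<D$, $\|L^{[j]}\|\le1$, the terms of $E$ have degree $\ge D$, and
$\|E\|\le\delta_n$. Each fixed $j$ is admissible for large $n$. So the largest
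admissible number $j_n$ tends to infinity. We replace $f_n$ by the corresponding
$P+L_n+E_n$, which does not change the integral.

Along a subsequence $L_n^{[j_n]}$ converges. Then $f_n^{[j_n]}$ converges to a
deformation $g$ of $P$, in the Gauss norm of every polydisc. Put
$\Lambda_n=\lambda_nt^{j_nD}$. We may assume that $|\Lambda_n|$ is bounded or
tends to infinity.

\textbf{If $\boldsymbol{|\Lambda_n|\to\infty}$, then $\boldsymbol{g}$ is not
trivial.} Suppose $g\circ\Theta=P+R$ with $\Theta\in G(F)$ and $\dd R=0$. For large
$n$, the map $\Theta_n=\sigma_{j_n}\Theta\sigma_{j_n}^{-1}$ lies in $G(\cO)$. Write
$f_n\circ\Theta_n=P+L'_n+E'_n$ as above. Then $\|E'_n\|\le\delta_n$ and
$(L_n')^{[j_n]}\to R$. By Observation~\ref{Obs:cartier} we may replace $L'_n$ by the
polynomial $L''_n$ with
\[
 (L_n'')^{[j_n]}=(L_n')^{[j_n]}-R+R_{\Lambda_n}\longrightarrow0 .
\]
So $j_n+1$ is admissible for large $n$, a contradiction.

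\textbf{The shells.} Let $\Sigma=\cO^2\smallsetminus\sigma_1\cO^2$. By (1) and
Lemma~\ref{Lem:local}, $P$ has uniform decay $\beta'$ on $\Sigma$, with some
$\delta$. Fix $J$ with $q^{-J}\le\delta$. For large $n$ and $0\le j<j_n-J$ we have
$\|f_n^{[j]}-P\|\le\delta$. The integral over $\sigma_j\Sigma$ is therefore at most
\[
 Cq^{-j|w|}|\lambda_nt^{jD}|^{-\beta'}
 =C|\lambda_n|^{-\beta}\,q^{-j(|w|-\beta D)}\,|\lambda_nt^{jD}|^{\beta-\beta'} .
\]
The last two factors are at most $1$, and one of them is a non-constant geometric
sequence in $j$. So the sum over these shells is $O(|\lambda_n|^{-\beta})$.

\textbf{The core.} What remains of the integral is
\[
 q^{-j_n|w|}\int_{\sigma_{-J}\cO^2}\psi\bigl(\Lambda_nf_n^{[j_n]}\bigr).
\]
The integral here is $O(|\Lambda_n|^{-\beta})$. This is trivial if $\Lambda_n$ is
bounded, and follows from (2) and Lemma~\ref{Lem:local} for $g$ otherwise. So the
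core also contributes $O(|\lambda_n|^{-\beta})$, against the choice of $f_n$.
\end{proof}

\section{Monomial models}\label{Sec:monomial}

A perturbation of a monomial model can have the same model again, even along a
curve. We show that such points contribute only a small fraction of the quantity
being estimated. Put $B=(t\cO)^2$.

\begin{Lem}\label{Lem:ordinary}
Let $g\in\cA(B)$ with $\dd g\ne0$. At all but finitely many critical points in $B$,
there are analytic coordinates in which $g^\flat=\gamma y^m$ with $p\nmid m$, or
$g^\flat=xy^m$ with $p\mid m$.
\end{Lem}

\begin{proof}
The ring $\cA(B)$ is regular and factorial of dimension two \cite{BGR}, and it is
excellent \cite{Ki}. Write $\dd g=H\omega$, where $\omega$ has coprime
coefficients. We discard the zeros of $\omega$ and the non-regular points of the
reduced curve $H=0$. For each prime factor $r$ of $H$ not dividing
$\omega\wedge\dd r$, we also discard the common zeros of $r$ and
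$\omega\wedge\dd r$. These are finitely many points.

A remaining critical point is an $F$-rational regular point of a single component
$r=0$, of multiplicity $n$ in $H$. So we may take $y=r$ as a coordinate. If $r$
divides $\omega\wedge\dd r$, then $y^{n+1}\mid g_x$, and $g_y/y^n$ is a unit. Thus
$g^\flat/y^{n+1}$ is a unit and $p\nmid n+1$, and we absorb the unit into $y$ up to
a constant. Otherwise $g_x/y^n$ is a unit and $y^n\mid g_y$. Thus $p\mid n$ and
$g^\flat=y^nH_1$, where $\partial_xH_1$ is a unit. We take $H_1-H_1(0)$ as the new
$x$.
\end{proof}

\begin{Prop}\label{Prop:monomial}
Let $p$ be odd, let $\rho\ge2$ be an integer, and let $0<\beta<1/\rho$. Let $\cM$
be the set of models of index $\rho$ and of one fixed type, I or III. If all
models preceding these are $\beta$-good, then so are the models in $\cM$.
\end{Prop}

\begin{proof}
The set $\cK=\bigcup_{P\in\cM}(P+t\cO[[x,y]])$ is compact in $\cA(B)$, and it is
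stable under translation by $B$. Put
\[
 N(\Lambda)=\sup\Bigl\{|\lambda|^\beta\Bigl|\int_B\psi(\lambda f)\Bigr|\ :\
 f\in\cK,\ |\lambda|\le\Lambda\Bigr\}\le\Lambda^\beta .
\]
It suffices to show that $N$ is bounded.

Fix $g\in\cK$. Apply Proposition~\ref{Prop:special} with $S=\cO$, and then
Proposition~\ref{Prop:adapted}. At each point of $B$, we find that $g$ has a model
which is $\beta$-good or lies in $\cM$. For type I this uses the strict
inequality, which excludes models of index $\rho$ and type II or III.

Call a compact open set $W\subset B$ \emph{negligible} if for each $\epsilon>0$
there are $\delta,C$ with
\[
 |\lambda|^\beta\Bigl|\int_W\psi(\lambda f)\Bigr|\le C+\epsilon N(|\lambda|)
 \qquad\text{whenever }\|f-g\|_B\le\delta .
\]
Finite disjoint unions of negligible sets are negligible. We show that each
$z\in B$ has a neighborhood all of whose compact open subsets $W$ are negligible.

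\textbf{Points with a good model.} These include the non-critical points. For them
the assertion follows from Observations~\ref{Obs:subset} and~\ref{Obs:zoom}.

\textbf{Points as in Lemma~\ref{Lem:ordinary}.} Here $m\le h_z(g)\le\rho$. We may
assume that $g^\flat=\gamma x^ay^\rho$, with $a\le1$ and $x^ay^\rho\in\cM$. Let $W$
lie in a small polydisc of this chart. Write $W\cap\{y=0\}$ as a disjoint union of
discs $x_i+t^{l+1}\cO$ with $l$ large, and put $\chi_{i,j}(x,y)=(x_i+t^lx,t^jy)$.
For large $j$, the set $W$ is the disjoint union of the $\chi_{i,j}(B)$ and of a
compact open set without critical points, which is negligible. Since $p\mid\rho$
when $a=1$, we have
\[
 g\circ\chi_{i,j}\equiv\gamma t^{al+j\rho}x^ay^\rho\pmod{\ker\dd}.
\]
Fix $j$, and take $f$ close to $g$ and $\lambda$ large. By
Observation~\ref{Obs:cartier}, the integral over $\chi_{i,j}(B)$ rescales to one
with phase in $\cK$ and frequency $\lambda\gamma t^{al+j\rho}$. So these sets
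together contribute at most $C'q^{-j(1-\beta\rho)}N(|\lambda|)$, with $C'$
independent of $j$. This is at most $\epsilon N(|\lambda|)$ for large $j$.

\textbf{The remaining points.} They are finite in number, and each has a model in
$\cM$. Let $W$ contain no such point other than $z$. If $z\notin W$, then $W$ is
negligible by the previous cases and compactness. If $z\in W$, take $\chi_j$ from
Observation~\ref{Obs:zoom}. For large $j$ the set $W\smallsetminus\chi_j(B)$ is
negligible, and $\chi_j(B)$ contributes at most
$C'q^{-j(|w|-\beta D)}N(|\lambda|)$. Since $D\le\rho|w|$, this is at most
$\epsilon N(|\lambda|)$ for large $j$.

\smallskip
It follows that $B$ is negligible, for each $g\in\cK$. Take $\epsilon=1/2$, and
cover $\cK$ by finitely many of the resulting neighborhoods. We obtain
$N(\Lambda)\le C+N(\Lambda)/2$ with $C$ independent of $\Lambda$. So $N\le2C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}\eqref{It:decay}]
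By Proposition~\ref{Prop:adapted} and Observation~\ref{Obs:zoom}, it is enough to
prove:
\begin{equation}\label{eq:good}
 \begin{gathered}
 \text{a model $P$ of index $\rho$ is $\beta$-good for $0<\beta<1/\rho$,}\\
 \text{and also for $\beta=1/\rho$ if $\rho\notin\IZ$.}
 \end{gathered}
\end{equation}
We use induction on $\prec$, which Lemma~\ref{Lem:wellfounded} allows. The model $y$
was treated in Section~\ref{Sec:rescale}. The model $xy$ is covered by
Proposition~\ref{Prop:scaling} with weights $(1,1)$, since it has one critical point
and all its deformations are trivial. The other monomials are covered by
Proposition~\ref{Prop:monomial}.

If $P$ is stable, the hypotheses of Proposition~\ref{Prop:scaling} hold by
Corollary~\ref{Cor:offvertex}, Theorem~\ref{Thm:drops} and induction. For
$\beta<1/\rho$ we take $\beta'=\beta$. For $\rho\notin\IZ$ and $\beta=1/\rho$ we
take $\beta'$ strictly between $1/\rho$ and $1/\lfloor\rho\rfloor$.
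\end{proof}

\section{Sharpness}\label{Sec:sharp}

All our lower bounds come from a box on which the integrand does not oscillate.

\begin{Lem}\label{Lem:sharp}
Let $p$ be arbitrary. Let $f$, with $\dd f\ne0$, have uniform decay $\beta>0$ on
$W$. Then $h_z(f)\le1/\beta$ at each critical point $z\in W$.
\end{Lem}

\begin{proof}
The weights $(1,1)$ give $v(\dd f)\ge A(v)$. So we need only consider $v$ with
integer weights and $n:=v(\dd f)\ge A(v)$. By Observation~\ref{Obs:graph}, after a
measure-preserving polynomial automorphism of $F^2$ we may assume that $z=0$ and
that $v$ is monomial in $(x,y)$. Choose a polynomial $R$ with $\dd R=0$ and
$v(f-R)=n$.

Put $\lambda=t^{c-jn}$, with $c$ a large constant. For all large $j$ we have
$\psi(\lambda(f-R_\lambda))=\psi(\lambda(f-R))=1$ on the box
$\sigma_j\cO^2\subset W$. The indicator of this box is the average of
$\psi(\xi_1x+\xi_2y)$ over $|\xi_i|\le q^{jw_i}$. So its volume $q^{-jA(v)}$ is an
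average of integrals as in \eqref{eq:decay}, with
\[
 g=-R_\lambda+\lambda^{-1}(\xi_1x+\xi_2y).
\]
These are polynomials of bounded degree, and they tend to $0$ because $n>w_i$.
Hence $q^{-jA(v)}=O(q^{-jn\beta})$, that is, $n/A(v)\le1/\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main1}\eqref{It:sharp} and \eqref{It:model}]
The first is Lemma~\ref{Lem:sharp}. By that lemma, \eqref{eq:good} and
Observation~\ref{Obs:zoom}, each model of $f$ at $z$ has index at least $h$.
Proposition~\ref{Prop:adapted} gives one of index at most $h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:sums}]
The sum equals $q^{2n}I(a/t^n)$, where $I(\lambda)=\int_{\cO^2}\psi(\lambda f)$. The
bound follows from Proposition~\ref{Prop:adapted}, \eqref{eq:good} and
Lemma~\ref{Lem:local}.

Now let $f\in\IF_q[x,y]$, and suppose that the bound holds for some $\beta>1/h$. We
may assume $\beta<1-1/p$. Choose a critical point $z=z(t)\in\cO^2$ of height larger
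than $1/\beta$. The points $z(t^N)$ have at least the same height, and they tend to
$z(0)\in\IF_q^2$. By Theorem~\ref{Thm:Main1}\eqref{It:decay} and
Lemma~\ref{Lem:sharp}, the height at $z(0)$ is also larger than $1/\beta$. So we may
take $z=0$.

Stability involves only roots of $\Pi$ and $\Pi'$, and $\IF_q$ is algebraically
closed in $F$. So a model over $\IF_q$ is a model over $F$. By
Proposition~\ref{Prop:adapted} and Theorem~\ref{Thm:Main1}\eqref{It:model}, the
height is the same over both fields. We may therefore choose $v$ and $R$ as in
Lemma~\ref{Lem:sharp}, defined over $\IF_q$, with $n/A(v)>1/\beta$. In particular $R$
is the $p$-th power of a polynomial.

Let $\Gamma_j$ be the compact group of $\lambda\in\ker\cC$ with
$|\lambda|\le q^{jn}$. The average of $I$ over $\Gamma_j$ is the volume of the set
on which $\psi(\lambda f)=1$ for all $\lambda\in\Gamma_j$. That set contains
$\sigma_j\cO^2$. On the other hand, $\ker\cC$ has dimension $p-1$ over $F^p$. So the
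proportion of $\Gamma_j$ with $|\lambda|\le q^l$ is $O(q^{-(jn-l)(1-1/p)})$, and the
average is $O(q^{-jn\beta})$. Thus $A(v)\ge n\beta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main2}]
In both cases $\dd f=r^2\dd y$, so that $v(\dd f)=2v(r)+v(\dd y)$ by
\eqref{eq:vdf}. We normalize $v$ as in Observation~\ref{Obs:graph}; then
$v(\dd y)\le\kappa$.

(1) Here $r=x^2+y^3$. If $v$ is monomial in $(y,x-\phi(y))$, with $\phi$ of any
order, then $v(\dd y)=1$ and $v(r)\le\min\{2\kappa,3\}$, with equality for $\phi=0$.
The largest ratio $v(\dd f)/A(v)$ is $14/5$, attained at $\kappa=3/2$. Otherwise $v$
is monomial in $(x,y-\phi(x))$ with $\ord\phi\ge2$. Then $v(r)=2$ and the ratio is
at most $5/2$. So $h_0(f)=14/5$.

At a point $(s^3,s^2)$ with $s\ne0$, the function $r$ is a coordinate and
$\dd f=y^{-2}r^2\dd r$. The height there is at least $3$. These points tend to the
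origin, and Lemma~\ref{Lem:sharp} gives $\beta\le1/3$.

(2) Here $r=x^2+ty^2$ has no linear factor over $F$. So $v(r)=2$ for all $v$, and
$h_0(f)=5/2$. There is no critical point in $F^2\smallsetminus\{0\}$. By
Lemma~\ref{Lem:local} and homogeneity, the integral over $\cO^2$ is at most
$\sum_{j\ge0}q^{-2j}\min\{1,C|\lambda t^{5j}|^{-1}\}=O(|\lambda|^{-2/5})$.

Finally, the phases $f_\epsilon=\epsilon^{-1}\bigl((r+\epsilon y)^3-r^3\bigr)$ tend
to $f$ as $\epsilon\to0$. We have $\dd(r^3)=0$, and $r+\epsilon y$ is a coordinate at
the origin. So $h_0(f_\epsilon)\ge3$. Uniform decay $\beta$ for $f$ implies the same
for $f_\epsilon$ with $\epsilon$ small, and Lemma~\ref{Lem:sharp} gives
$\beta\le1/3$.
\end{proof}

\end{document}
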